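# A Converse Central Limit Theorem for Linear Processes with Infinite Variance

Claude

*Autonomous unpublished manuscript*

*MSC 2020 subject classification*: Primary 60F05, 60G10.

*Key words and phrases*: linear process, central limit theorem, domain of attraction, selfnormalization, infinite variance.

**Abstract**

Peligrad and Sang proved that centered i.i.d. innovations are attracted to the normal law exactly when all the associated linear processes, subject to a growth condition, satisfy the central limit theorem. We determine when a single linear process suffices. For coefficients in some $\ell^q$, $q<2$, and innovations with all moments of order less than two, we give a necessary and sufficient condition on the coefficients. For short memory and fractionally integrated processes the equivalence needs no moment beyond the first. It can fail at both endpoints of the range of the memory parameter. We also find the optimal growth condition, and show that some linear process satisfies the central limit theorem if and only if the innovations are partially attracted to the normal law.

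## 1 Introduction and notations

Let $\xi$ and $(\xi_j)_{j\in\mathbb Z}$ be independent, identically distributed, centered and nondegenerate. We study the linear process $X_k=\sum_j a_{k+j}\xi_j$ through its partial sums
$$S_n=\sum_{k=1}^nX_k=\sum_{j\in\mathbb Z}b_{nj}\xi_j,\qquad b_{nj}=a_{j+1}+\dots+a_{j+n}.$$
Put $\sigma_n^2=\sum_jb_{nj}^2$ and $V_n^2=\sum_jb_{nj}^2\xi_j^2$. The variable $\xi$ belongs to the domain of attraction of the normal law exactly when
$$H(x)=\mathbb E(\xi^2I(|\xi|\le x))\ \text{ varies slowly at }\infty.\tag{1}$$
Our subject is the relation between (1) and the statements
$$(S_n-m_n)/B_n\Rightarrow N(0,1)\quad\text{for some constants }m_n\text{ and }B_n>0,\tag{2}$$
$$S_n/V_n\Rightarrow N(0,1).\tag{3}$$

When $\mathbb E\xi^2<\infty$, (2) holds as soon as $\sigma_n\to\infty$ (Ibragimov and Linnik, 1971, Theorem 18.6.5). Peligrad and Sang (2013, Theorem 2.5) removed the second moment. They showed that (1) is equivalent to the validity of the central limit theorem, or of (3), for *all* well defined linear processes with $\sigma_n\to\infty$. Their converse needs only the choice $X_k=\xi_{-k}$. It therefore gives no information when asymptotic normality is known for one particular process, such as a fractionally integrated one.

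Later work treats random fields and stable limits (Peligrad, Sang, Xiao and Yang, 2022) and regularly varying time series (Matsui and Mikosch, 2025), taking the tail condition as a hypothesis. The closest converse we know is due to Kevei (2010). He deduced (1) from the asymptotic normality of linear combinations of $n$ variables whose weights all have the same magnitude. The weights $b_{nj}$ cannot have this property when infinitely many of them are nonzero. Jacobsen, Mikosch, Rosiński and Samorodnitsky (2009) studied a related inverse problem, for regular variation of the marginal tail.

Here we characterize the coefficients for which (1), (2) and (3) are equivalent for the *given* process (Theorems 2.2–2.4). For example, the equivalence holds for
$$X_k=(1-B)^{-d}\xi_k,\qquad -1/2<d<1/2,$$
where $B$ is the backward shift. It fails for $a_j=j^{-1/2}/\log(j+1)$, $j\ge1$.

The passage from (3) to (2) is a tool for which we claim no novelty. For equal weights it is the theorem of Giné, Götze and Mason (1997). Triangular arrays were treated by Mason (2005) and by Li, Liu, Shao, Shi and Xu (2026). We include a proof of the version we need.

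The results are stated in Section 2 and proved in Section 3. The Appendix collects classical facts and three auxiliary lemmas.

We write $\Rightarrow$ for convergence in distribution, and $x_n\asymp y_n$ when the ratio stays between two positive constants. Two conventions apply throughout.

**Convention 1.** A *filter* is a nonzero sequence $a\in\ell^2(\mathbb Z)$. It is *admissible* for $\xi$ if $\sum_{j\ge0}a_j\xi_j$ and $\sum_{j<0}a_j\xi_j$ converge almost surely. By the three series theorem, this holds if $a\in\ell^q$ and $\mathbb E|\xi|^q<\infty$ for some $q\in[1,2]$.

**Convention 2.** We set $S_n/V_n=0$ when $V_n=0$. Terms with zero weight are omitted from sums.

## 2 Results

For an admissible filter define
$$\Psi(t)=\mathbb E\min(t^2\xi^2,1),\qquad D_n=\inf\Big\{s\ge1:\sum_j\Psi(b_{nj}/s)\le1\Big\}.$$
We begin with the direct theorem in its sharp form.

**Theorem 2.1.** *Assume (1) and let $a$ be admissible. If $D_n\to\infty$, then $S_n/D_n\Rightarrow N(0,1)$ and (3) holds. If $\xi$ is not normal, the condition $D_n\to\infty$ is also necessary for (2).*

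The condition $\sigma_n\to\infty$ of Peligrad and Sang implies $D_n\to\infty$ (Lemma 4.1). In their setting, $D_n$ is asymptotic to their normalizer by convergence of types. For every law of infinite variance satisfying (1), the condition $D_n\to\infty$ is strictly weaker than theirs (Theorem 2.5).

For the converse, let $\beta_{nN}$ be the $N$-th largest of the numbers $|b_{nj}|$, $j\in\mathbb Z$. The following conditions involve only the filter. In the first, $1\le p\le2$.

**($R_p$)** There is a constant $C$ such that for every large $N$ one can find $n$ with $\beta_{nN}>0$ and
$$\sum_j\max\Big\{\Big|\frac{b_{nj}}{\beta_{nN}}\Big|^p,\Big|\frac{b_{nj}}{\beta_{nN}}\Big|^2\Big\}\le CN.$$

**($R_*$)** There is a constant $C$ such that for every large $N$ one can find $n$ with $0<\sigma_n^2\le CN\beta_{nN}^2$ and
$$\sum_j\min(b_{nj}^2/s^2,1)\le C\,\#\{j:|b_{nj}|>s\}\qquad\text{for all }0<s<\beta_{nN}.$$

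Both say that for every large $N$ some row of weights resembles $N$ equal weights. Each implies ($R_2$), whose inequality reads $\sigma_n^2\le CN\beta_{nN}^2$.

**Theorem 2.2.** *Let $a$ be an admissible filter with $D_n\to\infty$. Assume either ($R_*$), or that ($R_p$) holds and $\mathbb E|\xi|^p<\infty$ for some $p\in[1,2)$. Then (1), (2) and (3) are equivalent.*

Let $\mathcal M$ be the class of centered nondegenerate laws with finite moments of all orders less than two. It contains every centered law satisfying (1).

**Theorem 2.3.** *Let $a$ be a filter with $\sigma_n\to\infty$. Assume one of the following:*

*(i) ($R_2$) fails;*

*(ii) $a\in\ell^q$ for some $q<2$, and ($R_p$) fails for every $p<2$.*

*Then there is a symmetric law in $\mathcal M$ for which $a$ is admissible, $S_n/D_n\Rightarrow N(0,1)$ and (3) holds, but (1) fails.*

Together, Theorems 2.2 and 2.3 give the characterization.

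**Theorem 2.4.** *Let $a\in\ell^q$ for some $q<2$, and let $\sigma_n\to\infty$. The following are equivalent:*

*(a) ($R_p$) holds for some $p<2$;*

*(b) for every law in $\mathcal M$, (2) is equivalent to (1);*

*(c) for every law in $\mathcal M$, (3) is equivalent to (1).*

**Remark 2.1.** Apart from convergence of the series, the proofs of Theorems 2.2 and 2.4 use the form of $b_{nj}$ only through Lemma 4.1. Its conclusions hold for any array with $\max_j|b_{nj}|/\sigma_n\to0$, once each row is rescaled so that $\max_j|b_{nj}|=1$. Both theorems therefore extend to such weighted sums, with rows that are admissible in Theorem 2.2 and belong to $\ell^q$ in Theorem 2.4. Rows of $n$ weights of the same magnitude satisfy ($R_*$) with $n=N$, which recovers Kevei's theorem for centered variables.

We now apply these results to three classes of filters. The first two corollaries require no moment beyond the first.

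**Corollary 2.1.** *If $\sum_j|a_j|<\infty$ and $\sum_ja_j\ne0$, then (1), (2) and (3) are equivalent.*

In the next two corollaries $a_j=0$ for $j\le0$, and $A_n=a_1+\dots+a_n$.

**Corollary 2.2.** *Let $a$ be a filter with $\sigma_n\to\infty$ and $a_j=j^{-\alpha}L(j)$ for large $j$, where $L>0$ varies slowly. Put $d=0$ if $\sum_ja_j$ is finite and nonzero, and $d=1-\alpha$ otherwise. Then $|d|\le1/2$, and:*

*(a) if $|d|<1/2$, then (1), (2) and (3) are equivalent whenever $a$ is admissible;*

*(b) if $|d|=1/2$, the conclusion of Theorem 2.3 holds.*

Up to sign and reindexing, this covers the fractionally integrated processes with $d\neq0$. Their coefficients are asymptotic to $j^{d-1}/\Gamma(d)$ and sum to zero when $d<0$.

**Corollary 2.3.** *Let $a$ be a filter with $a_1\ge a_2\ge\dots\ge0$. If*
$$n\sum_{j>n}a_j^2=O(A_n^2),\tag{4}$$
*then (1), (2) and (3) are equivalent for every law in $\mathcal M$. Otherwise the conclusion of Theorem 2.3 holds.*

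Theorem 2.4 does not classify filters that lie in no $\ell^q$ with $q<2$. Corollaries 2.2 and 2.3 settle the regularly varying and the monotone ones among them.

Our last result describes what (2) implies when the filter is unrestricted. Recall that $\xi$ is *partially attracted* to the normal law if $\xi_1+\dots+\xi_n$, suitably centered and normalized, converges in law to $N(0,1)$ along a subsequence.

**Theorem 2.5.** *The following are equivalent:*

*(a) $\xi$ is partially attracted to the normal law;*

*(b) some admissible filter satisfies (2);*

*(c) some absolutely summable filter satisfies $D_n\to\infty$, $S_n/D_n\Rightarrow N(0,1)$ and (3).*

*If these hold and $\mathbb E\xi^2=\infty$, the filter in (c) can be chosen with $\sup_n\sigma_n<\infty$.*

The convergence in (b) and (c) is along the full sequence.

## 3 Proofs

Set $c_{nj}=b_{nj}/D_n$, $\tau(x)=\max(-1,\min(x,1))$, and
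$$\Lambda_n(\varepsilon)=\sum_j\mathbb P(|c_{nj}\xi|>\varepsilon),\qquad \gamma_n=\sum_j\mathbb E\tau(c_{nj}\xi),\qquad r(x)=\frac{\mathbb P(|\xi|>x)}{\Psi(1/x)}.$$
The function $\Psi$ is even and continuous, and it is positive and nondecreasing on $(0,\infty)$. For $u,x>0$,
$$\min(1,u^2)\Psi(t)\le\Psi(ut)\le\max(1,u^2)\Psi(t),\tag{5}$$
$$\Psi(1/x)=x^{-2}H(x)+\mathbb P(|\xi|>x)=2\int_x^\infty y^{-3}H(y)\,dy.\tag{6}$$
By Theorem 4.1, (1) means $r(x)\to0$, while partial attraction means $\liminf_{x\to\infty}r(x)=0$.

Since $\xi$ is centered and nondegenerate,
$$\operatorname{var}(\xi I(|\xi|\le x))/H(x)\to1\quad\text{as }x\to\infty.\tag{7}$$
For an admissible filter, the three series theorem thus shows that $\sum_j\Psi(b_{nj})<\infty$, that $D_n$ and $V_n$ are finite, and that the series $\gamma_n$ converges. By continuity,
$$\sum_j\Psi(c_{nj})=1\quad\text{whenever }D_n>1.\tag{8}$$

### Proof of Theorem 2.1

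Let $D_n\to\infty$. By Lemma 4.1, $\max_j|c_{nj}|\to0$. Then (5), (8) and $r(x)\to0$ give
$$\Lambda_n(\varepsilon)=\sum_jr(\varepsilon/|c_{nj}|)\,\Psi(c_{nj}/\varepsilon)\to0.$$
Because $\mathbb E\xi=0$,
$$|\mathbb E\tau(c\xi)|\le|c|\,\mathbb E(|\xi|I(|c\xi|>1)).\tag{9}$$
By Theorem 4.1 the right side is $o(\Psi(c))$ as $c\to0$, so $\gamma_n\to0$. Lemma 4.2(a) gives both limits. Necessity is contained in Lemma 4.2(b). ♢

### Proof of Theorem 2.2

Theorem 2.1 shows that (1) implies (2) and (3), and Lemma 4.3 shows that (3) implies (2). It remains to deduce (1) from (2).

We may suppose that $\xi$ is not normal. By Lemma 4.2, for all $\varepsilon,u>0$,
$$\Lambda_n(\varepsilon)\to0,\qquad\sum_j\Psi(uc_{nj})\to u^2.\tag{10}$$

For small $t>0$ put $N=\lceil1/\Psi(t)\rceil$, so that $1\le N\Psi(t)\le2$. Let $n$ be an index supplied for this $N$ by ($R_p$) or ($R_*$), with constant $C$. Put
$$\lambda=\beta_{nN},\qquad u(t)=tD_n/\lambda,\qquad u_0=\sqrt{2C}+1.$$
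As $t\to0$ we have $N\to\infty$. Also $n\to\infty$, because $0<\sigma_n^2\le CN\beta_{nN}^2$, whereas $N\beta_{nN}^2\to0$ for each fixed $n$.

At least $N$ weights satisfy $|b_{nj}|\ge\lambda$. Hence, whenever $u(t)\le u_0$,
$$r(1/t)\le\frac{\mathbb P(|t\xi|>1/2)}{\Psi(t)}\le N\,\mathbb P(|t\xi|>1/2)\le\Lambda_n\Big(\frac1{2u_0}\Big).\tag{11}$$
By (10), it is enough to prove that $u(t)\le u_0$ for all small $t$.

*The case ($R_*$).* Let $t'>0$ and consider $\sum_j\min((t'\xi b_{nj}/\lambda)^2,1)$. On $\{|t'\xi|\le1\}$ this sum is at most $CN(t'\xi)^2$. On the complement we apply ($R_*$) with $s=\lambda/|t'\xi|$. Taking expectations,
$$\sum_j\Psi(t'b_{nj}/\lambda)\le CN\Psi(t')+C\sum_j\mathbb P(|t'b_{nj}\xi|>\lambda).$$
If $u(t)>u_0$, the choice $t'=u_0\lambda/D_n<t$ gives
$$\sum_j\Psi(u_0c_{nj})\le2C+C\Lambda_n(1/u_0).$$
For small $t$ this contradicts (10).

*The case ($R_p$).* Let $g(t)=\Psi(t)/t^p$. Since $\mathbb E|\xi|^p<\infty$ and $p<2$, dominated convergence gives $g(0+)=0$. Consider the set of record points
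$$\mathcal T=\{t>0:\ g(s)\le g(t)\text{ for all }0<s\le t\}.$$
For $t\in\mathcal T$, this definition and (5) give $\Psi(vt)\le\max(|v|^p,v^2)\Psi(t)$ for every real $v$. Therefore, for small $t\in\mathcal T$,
$$\sum_j\Psi(u(t)c_{nj})=\sum_j\Psi(tb_{nj}/\lambda)\le CN\Psi(t)\le2C.$$
By (10) and monotonicity, $u(t)\le u_0$ for all small $t\in\mathcal T$.

We finish by showing that every small $t$ belongs to $\mathcal T$. By (11), there is $t_0>0$ such that
$$\mathbb P(|t\xi|>1/2)\le(1-p/2)\Psi(t)\qquad\text{for }t\in\mathcal T\cap(0,t_0].$$
For such $t$ and $1\le v\le2$,
$$\Psi(vt)\ge\Psi(t)+(v^2-1)\mathbb E\big(t^2\xi^2I(|t\xi|\le1/2)\big)\ge\Big(1+\frac p2(v^2-1)\Big)\Psi(t)\ge v^p\Psi(t).$$
The last step uses the concavity of $x^{p/2}$. Thus $g(vt)\ge g(t)$.

Fix $s\le t_0$, and let $t$ be the largest point at which $g$ attains its maximum over $(0,s]$. It exists because $g$ is continuous and positive and $g(0+)=0$. Clearly $t\in\mathcal T$. The inequality just proved excludes $t<s$. Hence $s\in\mathcal T$. ♢

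### Proof of Theorem 2.3

We construct a function $H$ that doubles at each point of a sparse sequence. Each jump is followed by a stretch of slow growth, chosen so that the jump contributes little to every $S_n$.

Put $\eta_k=0$ in case (i) and $\eta_k=1/k$ in case (ii), so that ($R_{2-\eta_k}$) fails for every $k\ge1$. For $K\ge1$ define
$$\phi_{k,K}(u)=u^2\big[\min\{\max(1,1/|u|),K\}\big]^{\eta_k},\qquad\phi_{k,K}(0)=0.$$
This function is nondecreasing in $|u|$, is at least $u^2$, and satisfies $\phi_{k,K}(\varepsilon u)\ge\varepsilon^2\phi_{k,K}(u)$ for $0<\varepsilon\le1$. As $K\to\infty$ it increases to $\phi_{k,\infty}(u)=\max(|u|^{2-\eta_k},u^2)$.

*Construction of the law.* Start with $H=0$ on $[0,1)$, $H(1)=1/2$ and $y_0=1$. Suppose $H$ is defined on $[0,y_{k-1}]$, and put $h_k=H(y_{k-1})$. Since ($R_{2-\eta_k}$) fails, there are arbitrarily large $N_k$ for which
$$\sum_j\phi_{k,K}(b_{nj}/\beta_{nN_k})>4^kh_kN_k\quad\text{for all }n\text{ with }\beta_{nN_k}>0\tag{12}$$
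holds with $K=\infty$. Choose such an $N_k\ge6$ so large that
$$x_k:=(2^kh_kN_k)^{1/2}>\max(2y_{k-1},e^{k^2}).$$
In case (i) require also $h_k\sum_j\min(a_j^2,x_k^{-2})\le2^{-k}$, which is possible because $a\in\ell^2$.

For every $K$, the left side of (12) is at least $\sigma_n^2/\max_jb_{nj}^2$, which tends to infinity by Lemma 4.1. Only finitely many $n$ are therefore at issue. By monotone convergence, (12) holds with some finite $K=K_k$. Write $\phi_k=\phi_{k,K_k}$ and $y_k=K_kx_k$, and set
$$H(x)=h_k\ \text{ on }(y_{k-1},x_k),\qquad H(x)=2h_k(x/x_k)^{\eta_k}\ \text{ on }[x_k,y_k].$$

Consider the measure $\mu(dx)=x^{-2}dH(x)$. It has an atom of mass $1/2$ at $1$, and atoms of mass $\pi_k=h_k/x_k^2=2^{-k}/N_k$ at the points $x_k$. Its continuous part $\mu_c$ has density $\eta(x)x^{-3}H(x)$, where $\eta(x)=\eta_k$ on $(x_k,y_k)$ and $\eta(x)=0$ elsewhere. Since $\mu_c(x_k,y_k)\le2\pi_k$, the total mass of $\mu$ is at most $1/2+3\sum_k\pi_k\le1$. Put the missing mass at zero, and let $\xi$ be symmetric with this law for $|\xi|$. Its truncated second moment is $H$.

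Condition (1) fails because $H(x_k)=2H(x_k/2)$. For $x_k\le x<x_{k+1}$,
$$\log H(x)\le k\log2+\int_1^x\eta(y)\frac{dy}y=o(\log x).$$
By (6), $\mathbb P(|\xi|>x)\le x^{-2+o(1)}$, so the law belongs to $\mathcal M$. This gives admissibility in case (ii). In case (i), admissibility follows from symmetry and
$$\sum_j\Psi(a_j)\le\sum_ja_j^2+\sum_kh_k\sum_j\min(a_j^2,x_k^{-2})<\infty.$$

*The central limit theorem.* By Lemma 4.1, $D_n\to\infty$ and $\max_j|c_{nj}|\to0$. By symmetry, $\gamma_n=0$. In view of Lemma 4.2(a), it suffices to prove $\Lambda_n(\varepsilon)\to0$ for $0<\varepsilon\le1$. We take $n$ so large that (8) holds and $\max_j|c_{nj}|\le1$.

Since $\eta(x)\to0$, (6) gives $\mu_c(x,\infty)=o(\Psi(1/x))$. The contribution of $\mu_c$ to $\Lambda_n(\varepsilon)$ is therefore $o(1)\sum_j\Psi(c_{nj}/\varepsilon)=o(1)$.

The atom at $x_k$ contributes $\pi_kM_{nk}$, where $M_{nk}=\#\{j:|c_{nj}|x_k>\varepsilon\}$. By construction, for $0<|c|\le1$,
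$$\Psi(c)\ge c^2H(1/|c|)\ge\frac{\phi_k(cx_k)}{2x_k^2}.$$
Suppose $M_{nk}\ge N_k$. Then $\beta_{nN_k}>\varepsilon D_n/x_k$, so $|c_{nj}|x_k\ge\varepsilon|b_{nj}|/\beta_{nN_k}$ for every $j$. By (8) and (12),
$$1\ge\frac{\varepsilon^2}{2x_k^2}\sum_j\phi_k(b_{nj}/\beta_{nN_k})\ge\frac{\varepsilon^24^kh_kN_k}{2x_k^2}=\varepsilon^22^{k-1}.$$
Consequently, if $\varepsilon^22^{k-1}>1$, the atom at $x_k$ contributes at most $\pi_kN_k=2^{-k}$, uniformly in $n$. Each fixed atom contributes nothing for large $n$. Dominated convergence now gives $\Lambda_n(\varepsilon)\to0$. ♢

### Proof of Corollary 2.1

Let $A=\sum_ja_j$ and choose $M$ with $\sum_{|j|>M}|a_j|\le|A|/2$. At least $n-2M$ weights satisfy $|b_{nj}|\ge|A|/2$. Hence $\sigma_n\to\infty$, and $\beta_{2N,N}\ge|A|/2$ for $N\ge2M$. Moreover,
$$\sum_j|b_{nj}|\le n\|a\|_1,\qquad\sigma_n^2\le n\|a\|_1^2.$$
Thus ($R_1$) holds with $n=2N$, and Theorem 2.2 applies. ♢

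### Proof of Corollary 2.2

By Corollary 2.1, we may assume that $\sum_ja_j$ is infinite or zero. We use Karamata's theorem and the uniform convergence theorem (Bingham, Goldie and Teugels, 1987, Section 1.5). Here $C$ may change from line to line.

The sequence $|A_m|$ varies regularly with index $d$, and $ma_m/|A_m|\to|d|$. With $A_m=0$ for $m\le0$ we have $b_{nj}=A_{j+n}-A_j$. For large $n$,
$$b_{nj}\asymp na_j\quad\text{uniformly in }j\ge n.\tag{13}$$
Since $a\in\ell^2$, we have $d\le1/2$. Since $\sigma_n^2\le4\sum_mA_m^2$, this series diverges, so $d\ge-1/2$.

(a) Take $n=2N$. The row contains $A_{N+1},\dots,A_{2N}$, so $\beta_{nN}\ge|A_n|/C$. For $\theta\in\{1,2\}$, (13) gives
$$\sum_j|b_{nj}|^\theta\le C\sum_{m\le2n}|A_m|^\theta+Cn^\theta\sum_{j\ge n}a_j^\theta.$$
For $\theta=2$ the right side is at most $CnA_n^2$, so $\sigma_n^2\le CN\beta_{nN}^2$. If $\sum_ja_j=0$, then for $\theta=1$ it is at most $Cn|A_n|$, and ($R_1$) holds.

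If $\sum_ja_j=\infty$, we verify ($R_*$). Let $0<s<\beta_{nN}$ and $M=\#\{j:|b_{nj}|>s\}\ge N$. Let $J$ be the first $j\ge n$ with $|b_{nj}|\le s$. Then $J\le n+M\le3M$, and by (13),
$$\sum_{j\ge J}b_{nj}^2\le Cn^2Ja_J^2\le CJb_{nJ}^2\le CJs^2.$$
Hence $\sum_j\min(b_{nj}^2/s^2,1)\le n+J+CJ\le CM$. In both cases Theorem 2.2 applies.

(b) Put $i(j)=j+n$ for $-n<j\le0$, and $i(j)=j$ for $j>0$. We claim that
$$\sup_{j>-n}i(j)b_{nj}^2=o(\sigma_n^2).\tag{14}$$

For $d=1/2$, the left side is at most $Cn^2\sup_{j\ge n}ja_j^2$, while $\sigma_n^2\ge C^{-1}n^2\sum_{j\ge n}a_j^2$. Karamata's theorem gives $ja_j^2=o(\sum_{m\ge j}a_m^2)$, and (14) follows.

For $d=-1/2$, the left side is at most $C\max_{m\le2n}mA_m^2$, while $\sigma_n^2\ge W_n:=\sum_{m\le n}A_m^2$. Here $W_n$ varies slowly, $W_n\to\infty$ and $mA_m^2=o(W_m)$. Again (14) follows.

Each value of $i(j)$ is taken at most twice, so any $N$ indices include one with $i(j)\ge N/2$. Thus (14) gives $\sup_NN\beta_{nN}^2=o(\sigma_n^2)$. Since also $N\beta_{nN}^2\to0$ for fixed $n$, condition ($R_2$) fails. Apply Theorem 2.3. ♢

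### Proof of Corollary 2.3

Let $T_n=\sum_{j>n}a_j^2$. Monotonicity gives $A_m\ge mA_n/n$ for $m\le n$, and $na_{j+n}\le b_{nj}\le na_j$ for $j\ge1$. Also, any $N$ coefficients have sum at most $A_N$. Therefore
$$\sigma_n^2\ge\max(nA_n^2/3,\ n^2T_n),\qquad\beta_{nN}\le\min(A_n,\ nA_N/N).$$
In particular $\sigma_n\to\infty$. If $\sigma_n^2\le CN\beta_{nN}^2$, these bounds give $n\le3CN$ and $T_n\le CA_N^2/N$. Hence
$$T_N\le T_n+na_N^2\le4CA_N^2/N.$$
So ($R_2$) implies (4), and Theorem 2.3 applies when (4) fails.

Assume now (4), and put $W_n=\sum_{j\ge n}(A_j/j)^2$. For $j>n$ we have $A_j/j\le A_n/j+(A_j-A_n)/(j-n)$. Hardy's inequality gives, for some $K>1$,
$$W_n\le4A_n^2/n+8T_n\le KA_n^2/n=Kn(W_n-W_{n+1}).$$
With $\delta=1/K$, it follows that $W_j\le(n/j)^\delta W_n$ for $j\ge n$. Since $ja_j^2\le A_j^2/j\le W_j$,
$$b_{nj}^2\le n^2a_j^2\le KA_n^2(n/j)^{1+\delta},\qquad j\ge n.$$
There are at most $2n$ other nonzero weights, each at most $A_n$. Finally, $\beta_{2N,N}\ge A_N\ge A_{2N}/2$. Thus for $2/(1+\delta)<p<2$ we have $a\in\ell^p$, and ($R_p$) holds with $n=2N$. Apply Theorem 2.2. ♢

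### Proof of Theorem 2.5

Clearly (c) implies (b). Assume (b). If $\xi$ is normal, (a) holds. Otherwise Lemmas 4.1 and 4.2 give $\max_j|c_{nj}|\to0$ and
$$\sum_jr(1/|c_{nj}|)\Psi(c_{nj})=\Lambda_n(1)\to0.$$
By (8), $\liminf_{x\to\infty}r(x)=0$, which is (a).

Assume (a), and choose $t_k\downarrow0$ with $r(1/t_k)\le2^{-k}$. Let $u_0\ge u_1\ge\dots$ list each $t_k$ exactly $\lceil1/\Psi(t_k)\rceil$ times, and put $u_{-j}=u_j$. Then
$$\sum_j\Psi(u_j)=\infty,\qquad\sum_j\mathbb P(|u_j\xi|>1)<\infty.$$
The filter $a_j=u_j-u_{j-1}$ is absolutely summable, and $b_{nj}=u_{j+n}-u_j\to-u_j$ as $n\to\infty$. By Fatou's lemma and (5), $\sum_j\Psi(b_{nj}/s)\to\infty$ for every $s$. Hence $D_n\to\infty$.

Since $|b_{nj}|\le\max(u_j,u_{j+n})$, dominated convergence gives
$$\Lambda_n(\varepsilon)\le2\sum_j\mathbb P(|u_j\xi|>\varepsilon D_n)\to0.$$
The series $\gamma_n$ converges absolutely, $\tau$ is odd, and $b_{n,-n-j}=-b_{nj}$. Thus $\gamma_n=0$, and Lemma 4.2(a) yields (c).

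If $\mathbb E\xi^2=\infty$, then $t^2/\Psi(t)\to0$ as $t\to0$, so we may also require $t_k^2/\Psi(t_k)\le2^{-k}$. Then $\sigma_n\le2\|u\|_2<\infty$. ♢

## 4 Appendix

We first record two classical results. Part (a) of the first is contained in Lemma 1 of Csörgő, Szyszkowicz and Wang (2003). Part (b) is due to Lévy (1937).

**Theorem 4.1.** *(a) Condition (1) is equivalent to $x^2\mathbb P(|\xi|>x)=o(H(x))$, and also to $x\mathbb E(|\xi|I(|\xi|>x))=o(H(x))$.*

*(b) The variable $\xi$ is partially attracted to the normal law if and only if $\liminf_{x\to\infty}x^2\mathbb P(|\xi|>x)/H(x)=0$.*

The second is the necessity part of the normal convergence criterion (Gnedenko and Kolmogorov, 1954, §26). It extends from finite rows to almost surely convergent series by discarding a sufficiently remote tail of each row.

**Theorem 4.2.** *Let $(Z_{nj})$ be independent within rows, with $\sup_j\mathbb P(|Z_{nj}|>\varepsilon)\to0$ for all $\varepsilon>0$. If $\sum_jZ_{nj}-m_n\Rightarrow N(0,1)$ for some constants $m_n$, then for all $\varepsilon>0$*
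$$\sum_j\mathbb P(|Z_{nj}|>\varepsilon)\to0,\qquad\sum_j\operatorname{var}(Z_{nj}I(|Z_{nj}|\le1))\to1.$$

The next lemma uses the fact that neighbouring weights differ little, as in Ibragimov and Linnik (1971) and Peligrad and Utev (1997).

**Lemma 4.1.** *Let $a$ be a filter and $\bar b_n=\max_j|b_{nj}|$. Then $\liminf\bar b_n>0$, and $\sigma_n\to\infty$ implies $\bar b_n/\sigma_n\to0$. If $a$ is admissible, then $\sigma_n\to\infty$ implies $D_n\to\infty$, and $D_n\to\infty$ implies $\bar b_n/D_n\to0$.*

**Proof.** We have $b_{nj}-b_{n,j-1}=a_{j+n}-a_j$. Choosing $j$ with $a_j\ne0$ proves the first claim. The same identity shows that at least $\kappa\bar b_n$ weights have modulus at least $\bar b_n/2$, where $\kappa=1/(4\|a\|_\infty)$. So $\sigma_n^2\ge\kappa\bar b_n^3/4$, which proves the second claim.

For an admissible filter we likewise get
$$\kappa\bar b_n\Psi(\bar b_n/(2D_n))\le1.$$
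This proves the last claim. It also shows that if $D_n$ is bounded along a subsequence, then so is $\bar b_n$. If $M$ bounds both, (5) gives $1\ge\sum_j\Psi(b_{nj}/M)\ge\Psi(1)\sigma_n^2/M^2$ along that subsequence, which proves the third claim. ♢

**Lemma 4.2.** *Let $a$ be admissible, and consider the condition*
$$D_n\to\infty\quad\text{and}\quad\Lambda_n(\varepsilon)\to0\ \text{ for all }\varepsilon>0.\tag{15}$$

*(a) Under (15), $S_n/D_n-\gamma_n\Rightarrow N(0,1)$, $V_n/D_n\to1$ in probability, and $\sum_j\Psi(uc_{nj})\to u^2$ for all $u>0$.*

*(b) If $\xi$ is not normal, (2) implies (15).*

**Proof.** Write $Y_{nj}=c_{nj}\xi_j$. By (9), $\mathbb E\tau(c\xi)=o(|c|)$ as $c\to0$. By (5), $c^2\le\Psi(c)/\Psi(1)$ for $|c|\le1$. So $D_n\to\infty$ alone implies
$$\sum_j\mathbb E\tau^2(Y_{nj})=1\ \text{ for large }n,\qquad\sum_j(\mathbb E\tau(Y_{nj}))^2\to0.\tag{16}$$

(a) With probability tending to one, $Y_{nj}=\tau(Y_{nj})$ for all $j$. Also $\sum_j\mathbb E\tau^4(Y_{nj})\le\varepsilon^2+\Lambda_n(\varepsilon)$, so this sum tends to zero. The first two claims follow from (16), Lyapunov's theorem and Chebyshev's inequality. The third follows from (8) and
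$$|\Psi(uc)-u^2\Psi(c)|\le\max(1,u^2)\,\mathbb P\big(|c\xi|>\min(1,1/u)\big).\tag{17}$$

(b) We first show that $\bar b_n/B_n\to0$. Otherwise, along a subsequence,
$$(S_n-m_n)/B_n=\theta_n\xi_{j_n}+Z_n,$$
with independent summands and $\theta_n\to\theta\in[-\infty,\infty]\setminus\{0\}$. If $|\theta|=\infty$, evaluating characteristic functions at $z/\theta_n$ gives $|\mathbb Ee^{iz\xi}|=1$ for all $z$, so $\xi$ is degenerate. If $\theta$ is finite, then $(Z_n)$ is tight and $\theta\xi$ is a convolution factor of $N(0,1)$. By Cramér's theorem, $\xi$ is normal. Both cases are excluded.

Hence $B_n\to\infty$ by Lemma 4.1, and Theorem 4.2 applies to $b_{nj}\xi_j/B_n$. With (6) and (7) it gives
$$\sum_j\mathbb P(|b_{nj}\xi|>\varepsilon B_n)\to0,\qquad\sum_j\Psi(b_{nj}/B_n)\to1.$$
By (17), $\sum_j\Psi(ub_{nj}/B_n)\to u^2$ for every $u>0$. Thus $D_n/B_n\to1$, and (15) follows. ♢

For the last lemma we pass to an infinitely divisible limit, in the spirit of Mason (2005). We then use the transform of Logan, Mallows, Rice and Shepp (1973) to compare second and fourth moments, as Giné, Götze and Mason (1997) did for equal weights.

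**Lemma 4.3.** *If $a$ is admissible, $D_n\to\infty$ and (3) holds, then $S_n/D_n\Rightarrow N(0,1)$.*

**Proof.** Put $U_n=S_n/D_n$, $Q_n=V_n^2/D_n^2$ and
$$U_n'=\sum_j\tau(Y_{nj}),\qquad Q_n'=\sum_j\tau^2(Y_{nj}),\qquad J_n=\#\{j:|Y_{nj}|>1\}.$$
Then $\mathbb EU_n'=\gamma_n$, and each of $\operatorname{var}U_n'$, $\mathbb EQ_n'$ and $\mathbb EJ_n$ is at most one.

*Step 1: $\gamma_n$ is bounded.* Since $\max_j|c_{nj}|\to0$, we have $\mathbb P(J_n=0)\ge e^{-1}-o(1)$. So the event $\{J_n=0,\ |U_n'-\gamma_n|\le4,\ Q_n'\le16\}$ has probability at least $e^{-1}-1/8-o(1)$. On it, $|S_n/V_n|\ge(|\gamma_n|-4)/4$. Tightness in (3) bounds $\gamma_n$.

*Step 2: passage to a limit.* For large $n$, $G_n(dx)=\tau^2(x)\sum_j\mathbb P(Y_{nj}\in dx)$ is a probability measure. From any subsequence extract a further one along which $\gamma_n\to\gamma$ and $G_n\to G$ weakly on $[-\infty,\infty]$.

Suppose $\kappa=G(\{\pm\infty\})>0$. Choose $K_n\to\infty$ so slowly that $G_n(|x|>K_n)$ and $G_n(|x|>K_n^2)$ both tend to $\kappa$. By the Poisson limit theorem, with probability tending to $\kappa e^{-\kappa}$ exactly one term $Y^*$ exceeds $K_n$ in modulus, and $|Y^*|>K_n^2$. On this event,
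$$|U_n-Y^*|\le|U_n'|+K_nJ_n,\qquad 0\le Q_n-(Y^*)^2\le Q_n'+K_n^2J_n.$$
As $U_n'$, $Q_n'$ and $J_n$ are tight, the limit law of $|S_n/V_n|$ has an atom at $1$. This contradicts (3), so $\kappa=0$.

Let $v=G(\{0\})$ and $\nu(dx)=\tau^{-2}(x)G(dx)$ on $\mathbb R\setminus\{0\}$. For real $z$ and $s\ge0$, the function $(e^{izx-sx^2}-1-iz\tau(x))/\tau^2(x)$ is bounded and continuous, with value $-s-z^2/2$ at zero. By (16), the numbers $w_{nj}=\mathbb Ee^{izY_{nj}-sY_{nj}^2}-1$ satisfy $\sum_j|w_{nj}|^2\to0$. Thus
$$\mathbb Ee^{izU_n-sQ_n}=\prod_j(1+w_{nj})=\exp\Big(\sum_jw_{nj}+o(1)\Big).$$
By the continuity theorem, $(U_n,Q_n)\Rightarrow(U,Q)$, where
$$\mathbb Ee^{izU-sQ}=\exp\Big\{iz\gamma-v\Big(s+\frac{z^2}2\Big)+\int\big(e^{izx-sx^2}-1-iz\tau(x)\big)\nu(dx)\Big\}.\tag{18}$$

*Step 3: $Q>0$ almost surely.* Otherwise, letting $s\to\infty$ in (18) with $z=0$ shows that $v=0$ and that $\nu$ is finite and nonzero. Then $(U,Q)$ has the law of $(\gamma'+\sum_i\zeta_i,\sum_i\zeta_i^2)$, where $\gamma'$ is a constant and the $\zeta_i$ are the points of a Poisson process with intensity $\nu$. If $\gamma'\ne0$, the event of no points contradicts the tightness of $S_n/V_n$. If $\gamma'=0$, the event of one point gives the limit law of $|S_n/V_n|$ an atom at $1$. Hence $Q>0$, and $U/\sqrt Q$ is standard normal.

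*Step 4: identification.* For $s>0$ let $F(s)=\mathbb Ee^{-sQ}$. By (18), under the probability with density $e^{-sQ}/F(s)$ the cumulants of $U$ are
$$k_1=\gamma+\int(xe^{-sx^2}-\tau(x))\,\nu(dx),\qquad k_m=vI(m=2)+\int x^me^{-sx^2}\nu(dx),\quad m\ge2.$$
Differentiation in $s$ gives $k_1'=-k_3$, $F'=-k_2F$ and $F''=(k_4+k_2^2)F$. By Fubini's theorem,
$$1=\mathbb E\frac{U^2}Q=\int_0^\infty(k_2+k_1^2)F\,ds=1+\int_0^\infty k_1^2F\,ds.$$
So $k_1\equiv0$, and then $k_3\equiv0$. Since $\int_0^\infty sF''\,ds=\mathbb P(Q>0)=1$,
$$3=\mathbb E\frac{U^4}{Q^2}=\int_0^\infty s(k_4+3k_2^2)F\,ds=3-2\int_0^\infty sk_4F\,ds.$$
Therefore $\nu=0$, $v=1$ and $\gamma=k_1=0$. Thus $U$ is standard normal, whichever subsequence we started from. ♢
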